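\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bqa}{\begin{eqnarray}}
\newcommand{\eqa}{\end{eqnarray}}

\begin{document}

\title{$Z^+(4430)$ as a P-wave resonance in the $D_1(D_1')\bar D^*$ channel:\\ pionic decays without form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the re-scattering amplitudes for $Z^+(4430)\to\psi'\pi^+$ and $J/\psi\pi^+$ at the measured $J^P=1^+$. Pion emission is written as a matrix element of the light-front axial charge, so that measured widths fix the vertex and no off-shell form factor appears. At leading order in the meson velocities, and for any radial wave function, the S- to D-wave ratio of these decays is $1/4$, $0$ or $16$ times that of $D_1\to D^*\pi$ in the ${}^1P_1$, ${}^3P_1$ or ${}^5P_1$ state. The S-wave decay preferred by LHCb therefore favors ${}^5P_1$. We also obtain sharp upper bounds on the ratio of $\psi'\pi^+$ to the three-body open-charm modes; for a $D_2^*\bar D^*$ state the bound is $0.065$. In a solvable model with no parameter fitted to $Z$ decays, on-shell re-scattering gives $\Gamma(\psi'\pi^+)/\Gamma(J/\psi\pi^+)\approx5$--$9$, where the data give about $6$--$11$. This last estimate does depend on the wave functions.
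\end{abstract}

\maketitle

\section{Introduction}

The charged hidden-charm state $Z^\pm(4430)$, found by Belle in $B\to K\psi'\pi^\pm$~\cite{Belle07}, is now well established. Its spin-parity is $1^+$~\cite{Belle13,LHCb14,LHCb25}, and its average mass and width are $4478^{+15}_{-18}$~MeV and $181\pm31$~MeV~\cite{PDG}. LHCb describes the $\psi'\pi$ decay with a pure S wave, an added D wave having a significance of only $1.3\sigma$~\cite{LHCb14}. This year LHCb also observed the $D^{*-}D^0$ mode~\cite{LHCb26}.

A long-standing puzzle is the size of
\be\label{Rdef}
R=\frac{\Gamma(Z^+\to\psi'\pi^+)}{\Gamma(Z^+\to J/\psi\pi^+)}.
\ee
Belle's product branching fractions in $B^0$ decay are $6.0\times10^{-5}$ for $\psi'\pi$~\cite{Belle13} and $5.4\times10^{-6}$ for $J/\psi\pi$~\cite{Belle14}, which give $R\approx11$. The numbers of Ref.~\cite{LHCb26} correspond to
\be\label{BB}
\mathcal B(B^0\to ZK)\,\mathcal B(Z\to\psi'\pi)\approx3.4\times10^{-5}
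\ee
and give $R\approx6$. The errors are of order $50\%$, but phase space alone would give $R<1$.

Meng and Chao~\cite{MC} treated $Z$ as an S-wave $D_1^{(\prime)}\bar D^*$ resonance which re-scatters into $\psi^{(\prime)}\pi$ by $D^{(*)}$ exchange (see also Ref.~\cite{Rosner}). They found the $D^*\bar D^*\pi$ mode dominant, the $D_1'$ loop negligible, and $R\approx5.3$ for $J^P=1^-$. That value needs a chosen ratio of the $\psi'$ and $J/\psi$ couplings and a chosen form factor; their other form factors give $1.3$ and $2.7$. The later loop calculation of Ref.~\cite{Branz} gives $R$ between $0.2$ and $14$, depending on the couplings and on $J^P$. Both papers assume a negative parity, which is now excluded.

For $1^+$ the $D_1\bar D^*$ pair must be in a P wave. Such states arise in meson-exchange models~\cite{He,Cheng}, and the most recent study~\cite{Cheng} finds candidates in both $D_1\bar D^*$ and $D_2^*\bar D^*$. Ma {\it et al.}~\cite{Ma} showed that heavy quark spin symmetry allows $\psi^{(\prime)}\pi$ for all of these candidates and forbids it for $D_1'\bar D^*({}^3P_1)$. We know of no calculation of the allowed amplitudes. For a different assignment, $\bar DD^*(2S)$, one quark model gives $R\approx9.8$~\cite{Liu} and another gives $R<1$~\cite{Wang}.

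In this paper we calculate the amplitudes for the P-wave states. Our tool is Weinberg's relation between pion emission and the axial charge~\cite{Weinberg}, which has been applied to single hadrons, both light~\cite{GKM} and heavy~\cite{Beane}. Applied to a two-meson state, it turns the loop into an overlap of two wave functions. This yields partial-wave ratios and bounds that hold whatever force forms the resonance, and these distinguish candidates that spin symmetry leaves on an equal footing. We take the resonance hypothesis as given and do not discuss triangle singularities~\cite{NT} or the two-body open-charm decay.

The amplitudes and bounds are derived in Sec.~II and evaluated in Sec.~III. Section~IV is a summary.

\section{The Pionic Decays of $Z^+(4430)$}

Let $A$ stand for $D_1(2420)$ or $D_1'(2430)$. The $Z^+$ is the $G=+1$ combination of $A^+\bar D^{*0}$ and $D^{*+}\bar A^0$, each with amplitude $1/\sqrt2$. With Cartesian polarization indices $a$, $l$, $j$ for $Z$, $A$, $\bar D^*$, the general P-wave state with $J=1$ is
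\be\label{Psi}
\Psi^a_{lj}(\bm r)=\sqrt{\frac3{4\pi}}\sum_{S=0}^2\phi_S(r)\,T^{S,a}_{ljm}\,\hat r_m .
\ee
Here $S$ is the total spin of the pair, and
\bqa
&&T^0=\frac{t_3}{\sqrt3},\qquad T^1=\frac{t_1-t_2}{2},\nonumber\\
&&T^2=\sqrt{\frac3{20}}\Big(t_1+t_2-\frac23t_3\Big),\label{T}\\
&&t_1=\delta_{la}\delta_{jm},\quad t_2=\delta_{ja}\delta_{lm},\quad t_3=\delta_{lj}\delta_{ma}.\nonumber
\eqa
The $T^S$ are orthonormal at fixed $a$, so the squared norm is $\mathcal N=\sum_S\int|\phi_S|^2r^2dr$. The radial functions $\phi_S$ are arbitrary.

We write $\psi_1=J/\psi$ and $\psi_2=\psi'$, with masses $M_n$, and $m_*$ for the $D^*$ mass. Three assumptions define our version of the re-scattering model.

(i) The light-front axial charge of a two-meson state is the sum of the charges of the mesons. This is the impulse approximation. It fixes the off-shell behavior that Ref.~\cite{MC} describes by a form factor.

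(ii) The two-meson part of $\psi_n$ is restricted to $D^{(*)}\bar D^{(*)}$, with the spin structure given by heavy quark symmetry.

(iii) We work at leading order in the velocity $v$ of the charmed mesons, counting $m_A-m_*$ and binding energies as $m_*v^2$. The pion mass is kept only in the phase space.

\subsection{$Z^+\to\psi^{(\prime)}\pi^+$}

For a massless pion emitted along the $z$ axis, Weinberg's relation~\cite{Weinberg} states that the amplitude for $\alpha\to\beta\pi$ conserves the helicity $\lambda$ and equals, up to a phase,
\be\label{W}
\mathcal M_\lambda=\frac{m_\alpha^2-m_\beta^2}{F_\pi}\,\langle\beta,\lambda|X|\alpha,\lambda\rangle .
\ee
The operator $X$ is the light-front axial charge, of which we take the component that emits a $\pi^+$. For every partial wave the width is then
\be\label{width}
\Gamma=\frac{\Phi}{2\pi F_\pi^2}\,\overline{|X|^2},\qquad
\Phi=k\left(\frac{m_\alpha^2-m_\beta^2}{2m_\alpha}\right)^2,
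\ee
where $k$ is the pion momentum and the bar averages over $\lambda$. We write $\Phi_n$ for $Z\to\psi_n\pi$ and $\Phi_A$ for $A\to D^*\pi$.

For $A\to D^*\pi^+$, parity leaves two helicity amplitudes. In Cartesian form the matrix of $X$ is
\be\label{x}
x_{il}=s\,\delta_{il}+d\,Q_{il},\qquad Q_{il}=\delta_{il}-3\hat z_i\hat z_l ,
\ee
where $s$ and $d$ are the S- and D-wave amplitudes. Taking $D^*\pi$ to saturate the width $\Gamma_A$, the charged-pion width and its S-wave fraction are
\bqa
\Gamma_A^+&=&\frac23\Gamma_A=\frac{\Phi_A}{2\pi F_\pi^2}\big(|s|^2+2|d|^2\big),\label{GA}\\
\eta&=&\frac{|s|^2}{|s|^2+2|d|^2}.
\eqa
In the heavy quark limit $\eta=0$ for $D_1$ and $\eta=1$ for $D_1'$~\cite{IW}. We keep $\eta$ general.

By (ii), $\psi_n$ contains $D\bar D$, $D\bar D^*+D^*\bar D$ and $D^*\bar D^*$ in the proportions $1:4:7$~\cite{DGG}. For polarization $b$ the last component is
\bqa
\chi^b_{ij}(\bm r)&=&\sqrt{\frac3{4\pi}}\,\frac{f_n(r)}{\sqrt{12}}\,C^b_{ijm}\,\hat r_m,\label{chi}\\
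C^b_{ijm}&=&\delta_{ib}\delta_{jm}+\delta_{jb}\delta_{im}-\delta_{ij}\delta_{mb}.\nonumber
\eqa
The tensor $C$ is the nonrelativistic form of the usual $\psi D^*\bar D^*$ vertex, and its squared norm at fixed $b$ is $7$. The total probability of nonstrange meson pairs in $\psi_n$ is
\be
P_n=\int|f_n|^2r^2dr\le1 .
\ee

The charge $X$ transfers neither transverse nor light-front longitudinal momentum. The momentum fraction of the spectator $\bar D^*$ is $(m_*-p_z)/(m_A+m_*)$ before $A$ turns into $D^*$, and $(m_*-p_z')/2m_*$ afterwards, where $\bm p$ and $\bm p'$ are the relative momenta. Equating the two gives
\be\label{q}
p_z'=p_z\,[1+O(v^2)]+q,\qquad q=m_*\frac{m_A-m_*}{m_A+m_*}.
\ee
The overlap therefore contains a factor $e^{iqz}$, which is the same for $J/\psi$ and $\psi'$, with $qr=O(v)$. The rotations from light-front helicity to ordinary spin~\cite{Melosh} are also $O(v)$, and are linear in $\bm p_\perp$ at that order. Both first-order terms are odd under $\bm r\to-\bm r$ and vanish between two P waves. Up to $O(v^2)$,
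\be\label{overlap}
\langle\psi_n,b|X|Z,a\rangle=\int d^3r\,\chi^{b*}_{ij}\,x_{il}\,\Psi^a_{lj}.
\ee
The flavor factor in Eq.~(\ref{overlap}) is $1$. The two halves of $Z^+$ contribute equally by $G$ parity, and each carries $1/\sqrt2$ from $Z^+$ and $1/\sqrt2$ from the isoscalar $\psi_n$.

References~\cite{MC,Branz} also contain diagrams in which the $\bar D^*$ emits the pion. At leading order these would vanish here even without (ii). They leave an $A\bar D^{(*)}$ pair in a P wave, which has positive parity and is orthogonal to $\psi_n$.

The angular integral in Eq.~(\ref{overlap}) identifies the two orbital indices. Since $x$ is symmetric, the contractions $C^b_{ijm}\,x_{il}\,t_{ljm}$ are
\bqa
t_1:&&3x_{ba}=3s\,\delta_{ba}+3d\,Q_{ba},\nonumber\\
t_2:&&\delta_{ba}\,{\rm tr}\,x=3s\,\delta_{ba},\\
t_3:&&2x_{ba}-\delta_{ba}\,{\rm tr}\,x=-s\,\delta_{ba}+2d\,Q_{ba}.\nonumber
\eqa
Define $I_{nS}=\int f_n^*\phi_S\,r^2dr$. Equations~(\ref{T}) and (\ref{chi}) then give
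\be\label{amp}
\langle\psi_n,b|X|Z,a\rangle=\sum_SI_{nS}\big(\alpha_S\,s\,\delta_{ba}+\beta_S\,d\,Q_{ba}\big),
\ee
where, for $S=0,1,2$,
\be\label{ab}
\alpha_S=\Big(-\frac16,\,0,\,\frac{\sqrt5}3\Big),\qquad
\beta_S=\Big(\frac13,\,\frac{\sqrt3}4,\,\frac{\sqrt5}{12}\Big).
\ee
Equation~(\ref{amp}) has the form of Eq.~(\ref{x}), so its two terms are the S and D waves of $Z\to\psi_n\pi$. By Eqs.~(\ref{width}) and (\ref{GA}) their widths are
\bqa
\Gamma_n^{(0)}&=&\eta\,\Gamma_A^+\frac{\Phi_n}{\Phi_A}\Big|\sum_S\alpha_SI_{nS}\Big|^2,\nonumber\\
\Gamma_n^{(2)}&=&(1-\eta)\,\Gamma_A^+\frac{\Phi_n}{\Phi_A}\Big|\sum_S\beta_SI_{nS}\Big|^2.\label{main}
\eqa
For a state of definite spin the overlap cancels in the ratio:
\be\label{SD}
\frac{\Gamma_n^{(0)}}{\Gamma_n^{(2)}}=\frac{\eta}{1-\eta}\times
\begin{cases}1/4&\text{for }{}^1P_1,\\ 0&\text{for }{}^3P_1,\\ 16&\text{for }{}^5P_1.\end{cases}
\ee

The $D_2^*\bar D^*$ channel is most easily treated in the heavy quark spin basis, which also provides a check of Eq.~(\ref{ab}). Let $\bm\kappa$ be the sum of the orbital angular momentum and the light spin of the spectator. In $\psi_n$ the light degrees of freedom form the scalar $[\frac12\otimes\kappa]_0$, so $\kappa=\frac12$, and the heavy spins form $S_H=1$.

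Between the $(D_1,D_2^*)$ and $(D,D^*)$ doublets, $X$ is the zero component of a rank-two tensor in the light spin. Its only nonzero elements have light helicity $\pm\frac12$ and a common modulus $x_0$. Thus $X^\dagger$ maps the scalar to $x_0[\frac32\otimes\kappa]_{2,0}$, and
\bqa
\langle\psi_n,\lambda|X|Z,\lambda\rangle&=&x_0\,\langle2\,0;1\,\lambda|1\,\lambda\rangle\,\langle f_n\xi|\Psi\rangle,\\
\xi&=&\big[[\tfrac32\otimes\kappa]_2\otimes S_H\big]_1 .\nonumber
\eqa
This is a pure D wave, and the mean square of the Clebsch--Gordan coefficient is $1/5$. A free meson of the doublet has $\overline{|X|^2}=x_0^2/2$, because two of its four light helicities decay. Hence
\be\label{T2}
\Gamma_n^{(2)}=\frac25\,\Gamma_A^+\frac{\Phi_n}{\Phi_A}\,|\langle f_n\xi|\Psi\rangle|^2 .
\ee
For $A=D_2^*$ one uses $\Phi_A=\frac25\Phi_{D\pi}+\frac35\Phi_{D^*\pi}$~\cite{IW}.

It remains to find the weight $w$ of each meson pair in $\xi$. In this state the total light angular momentum $\bm J_l$ obeys $\bm J_l\cdot\bm S_H=-3$. The projection theorem replaces the light spin $\bm j_A$ of $A$ by $\frac34\bm J_l$, $\bm\kappa$ by $\frac14\bm J_l$, and each heavy spin by $\frac12\bm S_H$. Therefore
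\be
\langle\bm j_A\cdot\bm s_c\rangle=-\frac98,\qquad\langle\bm\kappa\cdot\bm s_{\bar c}\rangle=-\frac38 .
\ee
The first operator equals $-\frac54$ on $D_1$ and $\frac34$ on $D_2^*$, so $D_2^*$ has probability $\frac1{16}$. The second shows that $\bm K=\bm\kappa+\bm s_{\bar c}$ has $K=0$ with probability $\frac58$. For $K=0$ the pair must be $D_1\bar D^*$. For $K=1$ the light spin of the spectator projects to $-\frac13\bm\kappa$, and its product with $\bm s_{\bar c}$ has mean $-\frac1{12}$. The spectator is then a $\bar D^*$ with probability $\frac23$. We obtain
\bqa
w(D_1\bar D^*)&=&\frac58+\frac23\cdot\frac5{16}=\frac56,\nonumber\\
w(D_2^*\bar D^*)&=&\frac23\cdot\frac1{16}=\frac1{24}.\label{w}
\eqa
The first line gives $\frac25w=\frac13=\sum_S\beta_S^2$, in agreement with Eq.~(\ref{ab}). The weight of $D_2^*\bar D^*$ is twenty times smaller.

We now turn to $R$. If the $\phi_S$ share one radial shape $\phi$, Eq.~(\ref{main}) gives
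\be\label{Rgen}
R=\frac{\Phi_2}{\Phi_1}\left|\frac{I_2}{I_1}\right|^2,\qquad I_n=\int f_n^*\phi\,r^2dr,
\ee
for every $\eta$ and every spin state that decays. To go further we need wave functions, and the rest of this subsection is a model.

As in coupled-channel descriptions of charmonium~\cite{Eichten}, we generate $f_n$ from the $c\bar c$ wave function $u_n(r)/r$. We use a local mixing of constant strength $g$. A constant describes lattice data in the string-breaking region~\cite{Bulava}, and we assume it at all $r$. To first order in $g$,
\be
f_n=-\frac{g}{H_0-M_n}\,\frac{u_n}{r},
\ee
where $H_0$ is the free $D^*\bar D^*$ Hamiltonian in the P wave.

We also take the $A\bar D^*$ potential to be a constant $V$ over the region occupied by $f_n$. The regular solution there is $\phi\propto j_1(pr)$, with
\be\label{p}
p^2=2\mu\,(m_Z-m_A-m_*-V)
\ee
and $\mu$ the reduced mass. Since $j_1(pr)$ is an eigenfunction of $H_0$,
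\bqa
R&=&\frac{\Phi_2}{\Phi_1}\left|h(p)\,\frac{G_2(p)}{G_1(p)}\right|^2,\label{Rp}\\
h(p)&=&\frac{m_*(2m_*-M_1)+p^2}{m_*(2m_*-M_2)+p^2},\nonumber\\
G_n(p)&=&\int_0^\infty u_n(r)\,j_1(pr)\,r\,dr .\nonumber
\eqa
Both $g$ and the normalization of the resonance have cancelled. The ratio $G_2/G_1$ takes the place of the coupling ratio chosen in Ref.~\cite{MC}.

For a linear $c\bar c$ potential this ratio can be found analytically. In the variable $y=r/r_0$ the normalized states are
\bqa
u_n&=&{\rm Ai}(y-\epsilon_n)/{\rm Ai}'(-\epsilon_n),\nonumber\\
r_0^2&=&\frac{\epsilon_2-\epsilon_1}{m_c(M_2-M_1)},
\eqa
where $-\epsilon_n$ are the zeros of ${\rm Ai}$. Integrate $u_n''=(y-\epsilon_n)u_n$ against $y^k$, using $u_n(0)=0$ and $u_n'(0)=1$. The moments $N_k=\int_0^\infty u_ny^kdy$ then obey
\bqa
N_1&=&\epsilon_nN_0-1,\label{rec}\\
N_{k+1}&=&\epsilon_nN_k+k(k-1)N_{k-2}\quad(k\ge1).\nonumber
\eqa
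The Taylor series of $j_1$ gives, with $\tau=p^2r_0^2$,
\be\label{series}
G_n\propto\sum_{k\ge0}\frac{6(k+1)}{(2k+3)!}\,(-\tau)^k\,N_{2k+2},
\ee
where the omitted factor does not depend on $n$.

\subsection{$Z^+\to D^*\bar D^*\pi^+$}

A broad resonance has no unambiguous norm, so we compare yields at a real invariant mass $W$. As in the treatment of unstable particles near threshold~\cite{FK}, a source $\mathcal J$ creates the wave function
\be
\Psi=(W-H+i\Gamma_A/2)^{-1}\mathcal J .
\ee
The $A\bar D^*$ Hamiltonian $H$ is arbitrary and may include absorption into other channels. Because $\Gamma_A>0$, $\Psi$ is square integrable, outgoing wave included, and $A$ decays at the rate $\Gamma_A\mathcal N$.

When a $\pi^+$ is emitted, the two halves of $Z^+$ give $D^{*0}\bar D^{*0}\pi^+$ and $D^{*+}D^{*-}\pi^+$. These do not interfere, and their rates are equal, with sum
\be\label{G3}
\Gamma_3=\Gamma_A^+\,\mathcal N .
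\ee
Here $\Gamma_A$ is held constant and, as in the cascade formula of Ref.~\cite{MC}, the interaction of the final charmed mesons is neglected. For $A=D_2^*$, $\Gamma_3$ includes the $D\bar D^*\pi^+$ modes.

The same $\Psi$ in Eq.~(\ref{main}) gives the re-scattering yield of $\psi_n\pi^+$, apart from nonresonant pion emission by the source. The Cauchy--Schwarz inequality gives $\sum_S|I_{nS}|^2\le P_n\mathcal N$. The norm then cancels against Eq.~(\ref{G3}):
\be\label{bound}
\frac{\Gamma(Z^+\to\psi_n\pi^+)}{\Gamma_3}\le c\,\frac{\Phi_n}{\Phi_A}\,P_n .
\ee
For a state of definite spin,
\be
c=\eta\,\alpha_S^2+(1-\eta)\,\beta_S^2 ,
\ee
with equality when $\phi_S\propto f_n$. For any mixture of spins, a second use of the inequality gives
\be
c=\frac7{12}\,\eta+\frac13\,(1-\eta).
\ee
This is attained for $\eta=0$ by $\phi_S\propto\beta_Sf_n$, and for $\eta=1$ by $\phi_S\propto\alpha_Sf_n$. For any $D_2^*\bar D^*$ state, Eqs.~(\ref{T2}) and (\ref{w}) give $c=1/60$, attained when $\Psi$ is the projection of $f_n\xi$ on that channel.

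\section{Numerical Results and Discussions}

The inputs are listed in Table~\ref{tab:in}. The pion vertex can be tested on the free mesons. With $\eta=0$, the $D_1$ width predicts $\Gamma(D_2^*)=58$~MeV and $\Gamma(D\pi)/\Gamma(D^*\pi)=1.4$. The measured values are $47$~MeV and about $1.5$~\cite{PDG}, whereas a bare $k^5$ law gives $104$~MeV and $2.5$. Equation~(\ref{width}) thus works here to about $25\%$ without a form factor.

\begin{table}[t]
\caption{Masses and widths~\cite{PDG}, and the resulting $\Phi_A$ or $\Phi_n$. We use $m_Z=4478$, $m_*=2008.6$, $m_D=1867.3$ and $m_\pi=139.6$~MeV.}
\label{tab:in}
\begin{tabular}{c|ccc|cc}
\hline\hline
 & $D_1$ & $D_1'$ & $D_2^*$ & $J/\psi$ & $\psi'$\\ \hline
mass (MeV) & 2422.1 & 2412 & 2461.1 & 3096.9 & 3686.1\\
$\Gamma_A$ (MeV) & 31.3 & 314 & 47.3 & & \\
$\Phi$ (GeV$^3$) & 0.0509 & 0.0474 & 0.0949 & 1.585 & 0.370\\
\hline\hline
\end{tabular}
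\end{table}

Consider first the partial waves. By Eq.~(\ref{SD}), the S wave dominates if $\eta>4/5$ for ${}^1P_1$, never for ${}^3P_1$, and if $\eta>1/17$ for ${}^5P_1$. Belle's $D_1$--$D_1'$ mixing angle has magnitude $\theta\approx0.1$~\cite{Belle04}, which suggests $\eta\approx\theta^2\Gamma_{D_1'}/\Gamma_{D_1}\approx0.1$ with a large error. The S-wave fractions of $Z\to\psi'\pi$ are then
\be
3\%\ ({}^1P_1),\qquad0\ ({}^3P_1),\qquad64\%\ ({}^5P_1).
\ee
Among $D_1\bar D^*$ states of definite spin, only ${}^5P_1$ resembles the decay seen by LHCb. This is a preference and not a statistical exclusion, for which a fit with a dominant D wave is needed. The relevant observable is the helicity ratio $\mathcal M_1/\mathcal M_0$, equal to $1$ for an S wave and $-1/2$ for a D wave.

The $D_1'$ channel, negligible in Ref.~\cite{MC}, matters here even as an admixture. Equation~(\ref{main}) gives $\Gamma(\psi'\pi^+)=910\,|I_2|^2$~MeV for $D_1'\bar D^*({}^5P_1)$, and at most $51\,|I_2|^2$~MeV for $D_1\bar D^*$ with $\eta=0$. For equal radial shapes, a $D_1'$ probability of $6\%$ already makes the S wave the larger one. This route also favors ${}^5P_1$, since $\alpha_2^2=20\alpha_0^2$.

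\begin{table}[t]
\caption{Upper bounds on $\Gamma(Z^+\to\psi'\pi^+)/(P_2\Gamma_3)$ from Eq.~(\ref{bound}).}
\label{tab:b}
\begin{tabular}{l|ccc|c}
\hline\hline
 & ${}^1P_1$ & ${}^3P_1$ & ${}^5P_1$ & any state\\ \hline
$D_1\bar D^*$, $\eta=0$ & 0.81 & 1.36 & 0.25 & 2.4\\
$D_1\bar D^*$, $\eta=0.1$ & 0.75 & 1.23 & 0.63 & 2.6\\
$D_1'\bar D^*$, $\eta=1$ & 0.22 & 0 & 4.3 & 4.6\\
$D_2^*\bar D^*$ & & & & 0.065\\
\hline\hline
\end{tabular}
\end{table}

The bounds are given in Table~\ref{tab:b}. For $D_1\bar D^*({}^5P_1)$ with $\eta<0.19$, the charged-pion three-body modes exceed $\psi'\pi^+$ for every interaction and every $P_2\le1$. For an arbitrary $D_1\bar D^*$ state with $\eta\le0.1$ this holds when $P_2<0.38$. The dominance found in Ref.~\cite{MC} for chosen couplings thus becomes an inequality.

With Eq.~(\ref{BB}), the ${}^5P_1$ state with $\eta=0.1$ requires
\be
\mathcal B(B^0\to ZK)\,\mathcal B(Z\to D^{*+}D^{*-}\pi)\gtrsim\frac{2.7\times10^{-5}}{P_2}.
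\ee
For a pure $D_2^*\bar D^*$ state, the case studied in most detail in Ref.~\cite{Cheng}, the charged-pion three-body modes would need a product branching fraction above $5\times10^{-4}/P_2$. The $\psi'\pi$ decay would also be in a D wave. Leading-order $D^{(*)}$ exchange therefore cannot give this candidate an S-wave discovery mode.

We next evaluate $R$. Equation~(\ref{Rgen}) reads $R=0.234\,|I_2/I_1|^2$. For $n=1,2$ the Airy constants are
\bqa
\epsilon_n&=&2.33811,\quad4.08795,\nonumber\\
{\rm Ai}'(-\epsilon_n)&=&0.70121,\quad-0.80311,\\
\textstyle\int_{-\epsilon_n}^\infty{\rm Ai}(y)\,dy&=&1.27435,\quad0.80824.\nonumber
\eqa
Thus $N_0=1.8174$ and $-1.0064$, and Eqs.~(\ref{rec}) and (\ref{series}) give
\bqa
G_1&\propto&7.597\,(1-0.915\tau+0.480\tau^2-0.184\tau^3\nonumber\\
&&\qquad+\,0.057\tau^4-0.015\tau^5+\cdots),\\
G_2&\propto&-20.906\,(1-1.857\tau+1.583\tau^2-0.885\tau^3\nonumber\\
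&&\qquad+\,0.372\tau^4-0.127\tau^5+\cdots).
\eqa
We take $m_c=1.5$~GeV, so that $r_0^2=1.98$~GeV$^{-2}$; the value at $p=0$ does not depend on $m_c$. The results are shown in Table~\ref{tab:R}.

\begin{table}[t]
\caption{The factors in Eq.~(\ref{Rp}), with $\Phi_2/\Phi_1=0.234$.}
\label{tab:R}
\begin{tabular}{c|ccccc}
\hline\hline
$p^2$ (GeV$^2$) & 0 & 0.05 & 0.10 & 0.15 & 0.20\\ \hline
$|G_2/G_1|$ & 2.75 & 2.50 & 2.26 & 2.04 & 1.82\\
$h$ & 2.78 & 2.66 & 2.55 & 2.45 & 2.37\\
$R$ & 13.7 & 10.3 & 7.8 & 5.8 & 4.4\\
\hline\hline
\end{tabular}
\end{table}

Two effects of similar size overcome the phase space. The $\psi'$ is closer to the $D^*\bar D^*$ threshold, as stressed in Ref.~\cite{MC}, and it is spatially larger, as argued in Refs.~\cite{BHL,Cheng}. Equation~(\ref{Rp}) computes both.

For on-shell $D_1\bar D^*$ re-scattering we set $V=0$ in Eq.~(\ref{p}). We consider $m_Z=4431$, $4452$ and $4478$~MeV. The first is the threshold and is compatible with the mass fitted in Ref.~\cite{LHCb26}; the others are from Refs.~\cite{LHCb25} and \cite{PDG}. They give $p^2=0$, $0.047$, $0.104$~GeV$^2$ and $\Phi_2/\Phi_1=0.215$, $0.224$, $0.234$, so that $R=12.6$, $10.0$ and $7.6$.

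One $O(v^2)$ term is enhanced by the size of $\psi'$ and is easy to include. The shift in Eq.~(\ref{q}) is $q=0.187$~GeV, and the isotropic part of $e^{iqz}$ multiplies $\phi$ by $j_0(qr)$. Matching $j_0(qr)j_1(pr)$ to a single $j_1$ through order $r^3$ replaces $p^2$ by $p^2+5q^2/3$. The three values become
\be\label{Rfinal}
R\approx9.1,\qquad7.2,\qquad5.4,
\ee
which are compatible with the data.

The large width of $Z$ has little effect on Eq.~(\ref{Rp}). At the pole, $p^2$ acquires the imaginary part $-\mu(\Gamma_Z-\Gamma_{D_1})=-0.165$~GeV$^2$. At ${\rm Re}\,p^2=0.10$~GeV$^2$ this changes $R$ only from $7.8$ to $7.9$.

Other model choices matter much more. A resonance needs some attraction, and $V=-50$~MeV roughly halves $R$. At $p=0$, the ratio $|G_2/G_1|=2.75$ becomes $4.09$ for $g\propto r$ and $1.57$ for $g\propto1/r$, as follows from $N_3$ and $N_1$. With constant $g$ it is $2.04$ for an oscillator potential and $12\sqrt2$ for a pure Coulomb potential, so the omitted Coulomb term should raise $R$. Equation~(\ref{Rfinal}) is therefore uncertain by a factor of two to three. It shows that a large $R$ needs no tuned form factor, but it is not a precision prediction.

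Equations~(\ref{SD}) and (\ref{bound}) do not use this model, although they do rest on (i)--(iii). The expansion parameters are $(m_A-m_*)/m_*\approx0.2$ and $(2m_*-M_n)/m_*$, which is $0.16$ for $\psi'$ and $0.46$ for $J/\psi$. The results for $\psi'\pi$ are thus the more reliable. The $O(v^2)$ terms mix the two partial waves and can lift the zero in Eq.~(\ref{SD}). Excited meson pairs in $\psi_n$, such as $D_1\bar D_1'$, and two-body terms in $X$ can also supply an S wave, and we have not bounded them. They matter most for $D_2^*\bar D^*$, whose leading amplitude is so small.

\section{Summary}

We have derived the re-scattering amplitudes of $Z^+(4430)$ for its measured quantum numbers, with the pion vertex fixed by the widths of the constituents. Under assumptions (i)--(iii), two results hold for any radial wave function. First, the S- to D-wave ratio of $Z\to\psi^{(\prime)}\pi$ is $1/4$, $0$ or $16$ times that of $D_1\to D^*\pi$, so that the data favor the ${}^5P_1$ state. Second, the ratio of $\psi'\pi^+$ to the three-body modes obeys the bound (\ref{bound}), which is $0.63P_2$ for that state at $\eta=0.1$ and $0.065P_2$ for $D_2^*\bar D^*$.

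With a solvable charmonium model, on-shell re-scattering gives $R\approx5$--$9$ without a fitted coupling ratio or cutoff, though with a sizable model uncertainty. Measurements of the $\psi'$ helicity ratio and of $B\to KD^{*+}D^{*-}\pi$ would test the picture.

\end{document}
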